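# A Converse to Representation Independence for Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two implementations of an abstract type are contextually equivalent if their operations preserve some relation between the representations. In deterministic languages the converse already fails for an operation that takes a predicate on the abstract type. We show that probabilistic choice restores it. In call-by-value System F with recursive types and probabilistic choice, equivalent packages are related by a single logical relation, defined by couplings and without biorthogonality or possible worlds. The implementations are arbitrary. The interface may have any order and may contain recursive types. We require that it has no quantifiers and that abstract values pass through each callback in one direction only. The last condition cannot be dropped: the converse fails at $(\alpha\to\alpha)\to\mathtt{bool}$, even for finite, terminating implementations.

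## 1 Introduction

The standard way to prove two implementations of an abstract type equivalent is due to Reynolds [14]. One chooses a relation between the representation types and checks that the operations preserve it. The abstraction theorem then says that no client can tell the implementations apart. A basic question about this method is whether a suitable relation always exists.

For deterministic languages it does not. Mitchell [12] proved the converse for first-order interfaces, but Pitts [13, Example 7.7.4] gave equivalent packages, with one second-order operation, that no relation connects. Completeness has been recovered by changing the method. Prelogical relations [7] weaken the clause for function types, so that only arguments definable by clients need be tested. The bisimulations of Sumii and Pierce [17] use sets of relations and arguments built from contexts.

For probabilistic languages, Bizjak and Birkedal [1] constructed a step-indexed logical relation for System F with recursive types and probabilistic choice. It is complete because biorthogonality closes it under evaluation contexts. This does not say that equivalent packages are connected by a relation on their representations, which is how one uses the method. Later logical relations replace biorthogonality by couplings and are proved sound [6, 16]. Full abstraction is known for applicative bisimilarity [3], environmental bisimilarity [15] and probabilistic coherence spaces [4, 5], in languages without existential types.

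In this paper we show that, in the language of [1], the method of Reynolds is itself complete for a large class of higher-order interfaces (Theorem 3.2). The class contains all first-order interfaces, iterators, curried comparison functions and generators. It also contains every quantifier-free interface in continuation-passing style, and the interface of Pitts' example. To our knowledge, no converse for ordinary logical relations was known beyond first-order interfaces.

The proof has three steps. In Section 4 we extend the two implementations to a maximal set of pairs of values that clients cannot distinguish. A moment argument shows that this set is preserved by evaluation. That argument comes from probabilistic testing [2, 3, 8], and the idea of fixing values to break symmetries comes from Lovász's work on graph homomorphisms [11].

The main difficulty is that a logical relation also tests the module on callbacks that no client can write, because they inspect the representation. Moreover, the module may pass such a callback a closure containing the callback itself. In Section 5 we show that termination probabilities determine the weight of every multiset of calls that a program makes. This uses power series, as in [4], and is related to probabilistic separation [10]. In Section 6 we deduce the theorem by induction on the number of calls.

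Section 7 gives examples, including a counterexample for callbacks of type $\alpha\to\alpha$. Soundness is proved in the Appendix.

## 2 The language $\mathbf F^{\mu,\oplus}$

We use the language of [1]. It is call-by-value System F with $\mathbf 1$, $\mathtt{nat}$, products, sums, existential types and recursive types. The term $\mathtt{rand}\,n$ reduces to each of $1,\dots,n$ with probability $1/n$. Terms carry no type annotations.

Recursion is definable, so every type has a divergent term $\Omega$. Finite choices with rational probabilities are also definable. We write $e_1\oplus\dots\oplus e_m$ for uniform choice, $e;e'$ for sequencing and $\mathtt{bool}$ for $\mathbf 1+\mathbf 1$.

For a closed term $e$, let $\mathcal D(e)(u)$ be the total weight of the reduction paths from $e$ to the value $u$. The termination probability is $\mathsf P(e)=\sum_u\mathcal D(e)(u)$. Besides progress and preservation, we use two results of [1].

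- For every evaluation context $E$ we have $\mathcal D(E[e])=\sum_u \mathcal D(e)(u)\cdot\mathcal D(E[u])$. In particular $\mathsf P(e;e')=\mathsf P(e)\mathsf P(e')$.
- The CIU theorem: closed terms $e,e'$ of the same type are contextually equivalent, written $e\cong e'$, if and only if $\mathsf P(E[e])=\mathsf P(E[e'])$ for all evaluation contexts $E$ accepting that type.

**Interfaces.** An *interface type* is a type without quantifiers in which only $\alpha$ may be free. We fix an interface type $\sigma$, arbitrary closed types $\tau$ and $\tau'$, and closed values $v:\sigma[\tau/\alpha]$ and $v':\sigma[\tau'/\alpha]$. A *left* term of type $A$ is a term of type $A[\tau/\alpha]$, and a *right* term is one of type $A[\tau'/\alpha]$. Left and right terms are closed unless we say otherwise.

**Lemma 2.1.** *We have $\mathtt{pack}\,v\cong\mathtt{pack}\,v':\exists\alpha.\sigma$ if and only if $\mathsf P(c[v/y])=\mathsf P(c[v'/y])$ for all terms $\alpha\mid y:\sigma\vdash c:\mathbf 1$.*

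*Proof.* Use the CIU theorem. Given $c$, take the context $\mathtt{unpack}\ -\ \mathtt{as}\ y\ \mathtt{in}\ c$. Given $E$, take $c=E[\mathtt{pack}\,y];\langle\rangle$. ∎

The type $\alpha$ and the function types are *atomic*. Following [9], a *pattern* is built from $\langle\rangle$, numerals, pairs, injections and $\mathtt{fold}$, with holes at atomic types. Every left or right value of type $A$ is uniquely a pattern of $A$ filled with values, which we call its *atoms*. The types of the holes in patterns of $A$ are the *atom types* of $A$. A *data type* is one with no atom types.

Matching against finitely many patterns is definable. We write it as $\mathtt{case}\ e\ \mathtt{of}\ (q_i\Rightarrow e_i)_i$, which diverges if no pattern matches.

The *module types* and *client types* of $\sigma$ record who supplies a value. They are the least sets such that:

- the atom types of $\sigma$ are module types;
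- if $A\to B$ belongs to one of the two sets, then the atom types of $B$ belong to the same set and the atom types of $A$ belong to the other.

A *callback type* is a client type that is a function type.

**Definition 2.2.** The *silent* types are the largest class of function types $A\to B$ such that every atom type of $B$ is a silent function type. The interface $\sigma$ is *one-way* if each of its callback types is silent or has a data type as its argument.

Thus a silent function never returns an abstract value, even after further applications. Its arguments are unrestricted. Callbacks of types $\alpha\to\alpha\to\mathtt{bool}$, $(\alpha\to\alpha)\to\mathbf 1$ and $\mathtt{nat}\to\alpha$ are allowed, whereas $\alpha\to\alpha$ and $\alpha\to\mathbf 1\to\alpha$ are not. There is no condition on the functions supplied by the module. In continuation-passing style every function returns $\mathbf 1$, so every such interface is one-way.

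## 3 Logical relations and contextual equivalence

Let $S$ be a relation between left and right values. A *coupling in $S$* of terms $e$ and $e'$ is a function $S\to[0,1]$ with marginals $\mathcal D(e)$ and $\mathcal D(e')$.

A *family* $V$ assigns to each atomic type $A$ a relation $V_A$ between left and right values of type $A$. It extends to all interface types: two values are related if they have the same pattern and their atoms are related. We write $\mathrm{Fun}_V(A\to B)$ for the set of pairs $(f,f')$ of left and right values of type $A\to B$ such that
$$\text{for all }(u,u')\in V_A,\quad f\,u\text{ and }f'\,u'\text{ have a coupling in }V_B .$$

**Definition 3.1.** A family $V$ is a *logical relation* for $\sigma$ if

- **(E)** $V_F\subseteq\mathrm{Fun}_V(F)$ for every module type $F$ that is a function type;
- **(I)** $\mathrm{Fun}_V(F)\subseteq V_F$ for every callback type $F$.

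Condition (I) admits all callbacks that respect the relation, whether or not a client can define them.

We use inclusions in order to accommodate recursive types. If $\sigma$ has none, we recover the usual notion. Given a relation $R$, define $[\![A]\!]R$ by induction, with $R$ at $\alpha$ and with equality in (E) and (I). This is a logical relation. If $V$ is any logical relation with $V_\alpha=R$, then induction on types gives $V_A\subseteq[\![A]\!]R$ at module types and $[\![A]\!]R\subseteq V_A$ at client types. So some logical relation relates $v$ and $v'$ if and only if $(v,v')\in[\![\sigma]\!]R$ for some $R$.

**Theorem 3.2.**

1. *(Soundness) If $(v,v')\in V_\sigma$ for a logical relation $V$, then $\mathtt{pack}\,v\cong\mathtt{pack}\,v'$.*
2. *(Completeness) If $\sigma$ is one-way and $\mathtt{pack}\,v\cong\mathtt{pack}\,v'$, then $(v,v')\in V_\sigma$ for a logical relation $V$. Moreover, $V_\alpha$ can be chosen to be a bijection between a quotient of a set of left values and a quotient of a set of right values.*

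So equivalent implementations are isomorphic once some values are discarded and others identified. In Sections 4 to 6 we assume $\mathtt{pack}\,v\cong\mathtt{pack}\,v'$ and construct $V$.

## 4 Observations and maximal consistent sets

The following standard lemma turns equalities of termination probabilities into couplings.

**Lemma 4.1.** *Let $m,m'$ be finite measures on a countable set $X$. Let $\mathcal H$ be a countable set of functions $X\to[0,1]$ that contains $1$ and is closed under products. If $\int h\,dm=\int h\,dm'$ for all $h\in\mathcal H$, then $m$ and $m'$ agree on every set $\{x\mid \forall h\in\mathcal H.\ h(x)=h(x_0)\}$.*

*Proof.* Push both measures forward along $x\mapsto(h(x))_h$ to the compact metrizable space $[0,1]^{\mathcal H}$. The images have the same integrals on polynomials, so they are equal by the Stone–Weierstrass theorem. Now evaluate them on singletons. ∎

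Consider triples $(A,u,u')$, where $A$ is an interface type and $u,u'$ are left and right values of type $A$. A set of triples is *consistent* if
$$\mathsf P(c[\vec u/\vec x])=\mathsf P(c[\vec u'/\vec x])$$
for all its members $(A_i,u_i,u_i')$, $1\le i\le n$, and all terms $\alpha\mid x_1:A_1,\dots,x_n:A_n\vdash c:\mathbf 1$.

By Lemma 2.1, $\{(\sigma,v,v')\}$ is consistent. Consistency depends only on finite subsets, so this set extends to a maximal consistent set $\Pi$, which we fix. Write $\Pi_A$ for its pairs at type $A$.

A *$\Pi$-term* of type $B$ is a pair $(c[\vec u/\vec x],c[\vec u'/\vec x])$ as above, but with $c:B$. It is a *$\Pi$-value* if $c$ is a value. A *test* on $A$ is a pair $(h,h')\in\Pi_{A\to\mathbf 1}$.

**Lemma 4.2.**

1. *Every $\Pi$-value belongs to $\Pi$.*
2. *We have $(u,u')\in\Pi_A$ if and only if $\mathsf P(h\,u)=\mathsf P(h'\,u')$ for all tests $(h,h')$ on $A$.*
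3. *The components of a $\Pi$-term of type $B$ have a coupling in $\Pi_B$.*
4. *$\Pi$ is a family, and $\Pi_F\subseteq\mathrm{Fun}_\Pi(F)$ for every function type $F$.*

*Proof.* (1) By substitution, adding a $\Pi$-value preserves consistency, so maximality applies.

(2) Necessity is an instance of consistency. For sufficiency, consider a term $c$ that uses $(u,u')$ and members of $\Pi$. We may assume that it uses $(u,u')$ through a single variable $x$. By (1), $\lambda x.c$ gives a test. Hence adding $(A,u,u')$ preserves consistency.

(3) Let $(e,e')$ be the $\Pi$-term, and let $X$ be the disjoint union of the left and right values of type $B$. A test defines a function on $X$, equal to $\mathsf P(h\,u)$ on the left and $\mathsf P(h'\,u')$ on the right. The tests $\lambda x.\langle\rangle$ and $\lambda x.(h_1x;h_2x)$ supply the constant $1$ and products.

Consistency gives $\mathsf P(h\,e)=\mathsf P(h'\,e')$, so Lemma 4.1 applies to $\mathcal D(e)$ and $\mathcal D(e')$. On each resulting set of positive mass, take the product of the two restricted measures divided by their common mass. The sum of these is a coupling, and it lies in $\Pi_B$ by (2).

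(4) Related values have the same pattern, since matching a pattern is a test. Their atoms are related by (3), applied to the terms that extract them. Conversely, a pattern filled with related atoms is a $\Pi$-value. The last claim is (3) applied to $(f\,u,f'\,u')$. ∎

By part 2, each $\Pi_A$ is a union of rectangles $K\times K'$, with the sets $K$ pairwise disjoint and the sets $K'$ pairwise disjoint. We call these rectangles *blocks*. A coupling in $\Pi_A$ gives the two halves of each block the same mass, and gives no mass to other values.

It remains to prove condition (I) for $\Pi$.

## 5 Observing calls

In this section we treat silent functions as unknowns. For each $i\ge0$ and each silent type $F$, fix a variable $z_{i,F}$ of type $F$. We call it a *name* of index $i$. An *open* term is a left or right term whose free variables are names. It is either a value, or reducible, or a *call* $E[z\,x]$ with $z$ a name and $x$ an open value.

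An *instance* $(g,g')$ assigns to each name of type $F$ a pair in $\Pi_F$. We write $e[g]$ and $e'[g']$ for the resulting substitutions. A left open term $e$ and a right open term $e'$ of type $\mathbf 1$ *agree* if $\mathsf P(e[g])=\mathsf P(e'[g'])$ for all instances.

The *profile* of a left open value $x$ of type $A$ is the collection of numbers $\mathsf P(h\,x[g])$, indexed by tests on $A$ and instances. For a right value we use $h'$ and $g'$. A *class* consists of all left and right open values of type $A$ with a given profile. It is *mixed* if it has members on both sides. By Lemma 4.2(2), if a left $x$ and a right $x'$ are in the same class, then
$$(x[g],x'[g'])\in\Pi_A\quad\text{for every instance }(g,g').\tag{1}$$

**Labels.** Let $z$ be a name of index $i$ and type $A\to B$. An *answer* for $z$ is a pattern of $B$ filled with names of index greater than $i$. A *label* for $z$ says how a call $E[z\,x]$ continues. There are two kinds, and countably many of each.

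- An *ordinary label* consists of $z$ and a pair $(k,k')$ of type $A\to B$. The pair is formed like a $\Pi$-value, except that it may also contain names of index greater than $i$. The call continues as $E[k\,x]$ on the left and as $E[k'\,x]$ on the right.
- A *mark* is a triple $(z,X,q)$, where $X$ is a class at type $A$ and $q$ is an answer. The call continues as $E[q]$ if $x\in X$, and diverges otherwise.

Marks are not programs. They record which calls are made.

A *run* of an open term is a reduction path in which a label is chosen at each call. Its weight $\mathrm{wt}(\rho)$ is the product of the weights of its reduction steps. Take a variable $\theta_\ell$ for each label $\ell$. The *monomial* of a run is the product of the variables of the labels it uses, with multiplicity. For $e$ of type $\mathbf 1$, define
$$G_e=\sum_{\rho\text{ a terminating run of }e}\mathrm{wt}(\rho)\cdot\mathrm{monomial}(\rho).$$
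We need three properties of these series.

- **(G1)** If $\theta\ge0$ and $\sum_\ell\theta_\ell\le1$, then $G_e(\theta)\le1$. Indeed, $G_e(\theta)$ is the termination probability when label $\ell$ is chosen with probability $\theta_\ell$. So all coefficients are finite.
- **(G2)** If in addition $\theta$ is rational and supported on finitely many ordinary labels, then there is an instance with $G_e(\theta)=\mathsf P(e[g])$ for all left $e$ and $G_{e'}(\theta)=\mathsf P(e'[g'])$ for all right $e'$. To construct it, let the function for $z$ choose among the labels for $z$ according to $\theta$, and diverge with the remaining probability. These functions are $\Pi$-values, defined by downward recursion on the index.
- **(G3)** Given an instance, set the variable of the label $(g(z),g'(z))$ to $1$ for each name $z$ in $e$, and all other variables to $0$. Then $G_e$ evaluates to $\mathsf P(e[g])$, and likewise on the right.

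The next theorem says that observations made with definable callbacks also determine the coefficients that involve marks.

**Theorem 5.1.** *If $e$ and $e'$ agree, then $G_e=G_{e'}$.*

*Proof.* The *degree* of a monomial is its number of marks. Write $S^{(i)}$ for the part of a series $S$ of degree $i$. We prove $G_e^{(n)}=G_{e'}^{(n)}$ by induction on $n$, for all agreeing pairs at once.

For $n=0$, restrict to any finite set of ordinary labels. By (G2) the two series coincide at the rational points of the simplex, so they are equal.

Assume the claim in degrees at most $n$. Fix a name $z$ of type $A\to B$ and an answer $q$ for it. For a left open value $x$ of type $A$, let $W_x$ be the series that sums over terminating runs of $e$ with one designated call $z\,x$, where that call is answered by $q$ and receives no label. For a right value $x$, define $W_x$ in the same way from $e'$. For a set $Y$ of open values, let $W(Y)$ and $W'(Y)$ be the sums over its left and right members.

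Differentiating with respect to $\theta_\ell$ designates one call with label $\ell$. Hence
$$\partial G_e/\partial\theta_{(z,X,q)}=W(X),\qquad \partial G_{e'}/\partial\theta_{(z,X,q)}=W'(X).$$
Every monomial of degree $n+1$ contains a mark, so it suffices to prove $W(X)^{(n)}=W'(X)^{(n)}$ for every class $X$. The induction hypothesis already gives this equality in degrees $i<n$.

*Removing the lower degrees.* Let $(h,h')$ be a test on $A$. Put $H_x=G_{h\,x}$ for left $x$ and $H_x=G_{h'x}$ for right $x$. Let $\ell$ be the ordinary label for $z$ given by $\lambda x.(h\,x;q)$ and $\lambda x.(h'x;q)$. In a terminating run, a call with this label performs a terminating run of the test on its argument and then returns $q$. Thus
$$\partial G_e/\partial\theta_\ell=\sum_{x\text{ left}}W_xH_x,\qquad \partial G_{e'}/\partial\theta_\ell=\sum_{x\text{ right}}W_xH_x.\tag{2}$$
By the induction hypothesis these series have the same part of degree $n$. On each side that part is $\sum_{i\le n}\sum_xW_x^{(i)}H_x^{(n-i)}$.

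Let $i<n$. If $X$ is not mixed, then $W(X)^{(i)}=W'(X)^{(i)}=0$, so $X$ contributes nothing. If $X$ is mixed, then $h\,x$ and $h'x'$ agree for all left $x$ and right $x'$ in $X$. By the induction hypothesis, $H_x^{(n-i)}$ is then constant on $X$.

So the terms with $i<n$ are equal on the two sides. Their coefficients are finite, and cancelling them gives, for every test,
$$\sum_{x\text{ left}}W_x^{(n)}H_x^{(0)}=\sum_{x\text{ right}}W_x^{(n)}H_x^{(0)}.\tag{3}$$

*Separating the classes.* Fix a product $M$ of $n$ mark variables. Let $d_x$ be the coefficient of $M$ in $W_x$, which is a series in the ordinary variables. Fix a finite set $\Lambda$ of ordinary labels and set the other ordinary variables to zero. Let $\theta$ lie in the open simplex
$$\Delta=\{\theta\in(0,1)^\Lambda\mid\textstyle\sum\theta<1\}.$$

The numbers $d_x(\theta)$ have finite sum. To see this, take the constant test in (2), give a small additional weight to $\ell$ and to the marks in $M$, and apply (G1). The functions $x\mapsto H_x^{(0)}(\theta)$, one for each test, take values in $[0,1]$, include $1$ and are closed under products. By (3), Lemma 4.1 applies to the left and right measures given by $d_x(\theta)$.

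Call $x$ and $y$ *$\Lambda$-equivalent* if, for every test, the series $H_x^{(0)}$ and $H_y^{(0)}$ coincide in the variables of $\Lambda$. There are countably many values and tests, and a nonzero analytic function on $\Delta$ vanishes only on a null set. So for almost all $\theta$, the sets in Lemma 4.1 are exactly the $\Lambda$-equivalence classes. For each such set, the left and right sums of $d_x$ therefore coincide almost everywhere on $\Delta$, and hence as power series.

Finally, fix a monomial $N$ in the ordinary variables. The coefficients of $MN$ in the series $W_x$ define finite measures on the left and right values. We have shown that they agree on all $\Lambda$-equivalence classes whenever $\Lambda$ contains the labels of $N$. Let $\Lambda$ increase through finite sets to the set of all ordinary labels. By (G2) and (G3), the $\Lambda$-equivalence class of $x$ decreases to the class of $x$. So the two measures agree on every class, as required. ∎

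## 6 Extensionality and completeness

We now prove condition (I), first for silent callbacks.

**Lemma 6.1.** *If $F$ is silent, then $\mathrm{Fun}_\Pi(F)\subseteq\Pi_F$.*

*Proof.* Let $(f,f')\in\mathrm{Fun}_\Pi(F)$ and write $z_0$ for $z_{0,F}$. Let $e$ be a left open term of type $\mathbf 1$ whose only name is $z_0$. Evaluate $e$ by continuing every call $z_0\,x$ with $f\,x$. Let $Q_e(t)$ be the series whose coefficient of $t^n$ is the probability of terminating after exactly $n$ such calls. Then $Q_e(1)=\mathsf P(e[f/z_0])$. For right terms, define $Q$ using $f'$.

We show that $Q_e=Q_{e'}$ whenever $e$ and $e'$ agree. This suffices. For every test $(k,k')$ on $F$, the terms $k\,z_0$ and $k'z_0$ agree. So $\mathsf P(k\,f)=\mathsf P(k'f')$, and Lemma 4.2(2) applies.

*Separating the outer calls.* Call a terminating run of $e$ *fresh* if it uses only marks, and the names occurring in its answers have indices $1,\dots,r$ for some $r$, each occurring exactly once. Freshness depends only on the monomial $S$ of the run.

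Let $m(S)$ be the number of calls to $z_0$ recorded in $S$. Let $N(S)$ be the number of ways to number the $r$ names by $1,\dots,r$ so that each gets a larger number than the name whose call produced it. Here $z_0$ keeps the number $0$.

Suppose a fresh run $\rho$ makes the calls $y_1x_1,\dots,y_px_p$ in this order, with answers $q_1,\dots,q_p$. Its *replay* is
$$r_\rho=\mathtt{case}\ \hat y_1x_1\ \mathtt{of}\ q_1\Rightarrow\ \cdots\ \mathtt{case}\ \hat y_px_p\ \mathtt{of}\ q_p\Rightarrow\langle\rangle .$$
Here $\hat y_j$ is $f$ if $y_j=z_0$, and is $y_j$ otherwise. On the right we use $f'$. The answers act as binders, so only $z_0$ can be free in $r_\rho$. We claim that
$$Q_e(t)=\sum_{S\text{ fresh}}\ \frac{t^{m(S)}}{N(S)}\sum_{\rho\text{ with monomial }S}\mathrm{wt}(\rho)\,Q_{r_\rho}(t).\tag{4}$$

To see this, represent the current term in an evaluation counted by $Q_e$ as $d[w]$. Here $d$ is open, and $w$ assigns values to the names introduced so far, other than $z_0$. Initially $d=e$. If $d$ reduces, then $d[w]$ takes the same step.

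If $d=E[y\,x]$, evaluate $(\hat y\,x)[w]$ to completion, including any calls nested in it. Since the type of $y$ is silent, all atoms of the result are functions of silent types. Give them new names, obtaining an answer $q$, extend $w$ accordingly, and continue with $E[q]$.

The successive terms $d$ form a fresh run $\rho$, determined up to $N(S)$ choices of numbering. For fixed $\rho$, the completed subcomputations contribute $t^{m(S)}Q_{r_\rho}(t)$ in total. This proves (4).

*Replays with the same monomial agree.* Let $\rho$ and $\rho'$ be fresh runs of $e$ and $e'$ with the same monomial. Their calls may occur in different orders. However, they can be matched so that matching calls have the same name, the same answer and arguments in the same class. Fix a pair in $\Pi_F$ to substitute for $z_0$.

Let $b$ assign a block to each of the other $r$ names. Choose a left and a right value from each of these blocks, obtaining an instance $(w,w')$. Consider the $j$-th pair of matching calls. By (1), their instantiated arguments are related by $\Pi$. The instantiated calls therefore have a coupling in $\Pi$. For calls to $z_0$ this is the assumption on $(f,f')$, and for the other calls it is Lemma 4.2(4).

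So both calls have the same probability of returning the pattern of $q_j$ with atoms in the blocks that $b$ assigns to the names of $q_j$. Since $w$ and $w'$ can be chosen independently, this probability depends only on $j$ and $b$. Call it $\kappa_j(b)$. The coupling also shows that every possible result has its atoms in blocks.

Now evaluate either replay in its own order, and group the results by blocks. Each call mentions only $z_0$ and names bound earlier, so its conditional probability is $\kappa_j(b)$. On both sides the termination probability is thus
$$\sum_b\prod_j\kappa_j(b).$$
Hence $r_\rho$ and $r_{\rho'}$ agree.

*Induction.* Suppose that for all agreeing pairs the series $Q$ have equal coefficients below degree $n$ in $t$. Let $e$ and $e'$ agree, and compare the summands for a fixed $S$ in (4).

By Theorem 5.1, the runs of $e$ and of $e'$ with monomial $S$ have the same total weight. In particular, if one side has such a run, so does the other. If $S$ is empty, all replays are $\langle\rangle$ and the summands are equal.

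Otherwise $m(S)\ge1$, because the first call is to $z_0$. Every left replay for $S$ agrees with every right replay for $S$. By the induction hypothesis, all their series have the same coefficients below degree $n$. So the two summands have the same coefficient of $t^n$. ∎

The remaining case is simpler, because a data argument carries no hidden information.

**Lemma 6.2.** *If $A$ is a data type, then $\mathrm{Fun}_\Pi(A\to B)\subseteq\Pi_{A\to B}$.*

*Proof.* Let $(f,f')\in\mathrm{Fun}_\Pi(A\to B)$. For each value $a$ of type $A$, choose a coupling $\omega_a$ of $f\,a$ and $f'a$ in $\Pi_B$. Let $(k,k')$ be a test on $A\to B$.

Expand $\mathsf P(k\,f)$ over the sequences of calls to $f$ and their results. Since $\mathcal D(f\,a)(u)=\sum_{u'}\omega_a(u,u')$, we get $\mathsf P(k\,f)=\Phi(\omega)$. Here $\Phi$ is a power series in the numbers $\omega_a(u,u')$, with nonnegative coefficients that depend only on $k$. Likewise $\mathsf P(k'f')=\Phi'(\omega)$.

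Suppose $\omega^0\le\omega$ is nonnegative, rational and finitely supported. Then it is implemented by a lookup table that returns $u$ on the left and $u'$ on the right with probability $\omega^0_a(u,u')$. This table is a $\Pi$-value, so $\Phi(\omega^0)=\Phi'(\omega^0)$. Monotone convergence gives $\Phi(\omega)=\Phi'(\omega)$, and Lemma 4.2(2) applies. ∎

*Proof of Theorem 3.2(2).* Take $V=\Pi$. It relates $v$ and $v'$ by construction. It is a family and satisfies (E) by Lemma 4.2(4). Since $\sigma$ is one-way, it satisfies (I) by Lemmas 6.1 and 6.2. The blocks of $\Pi_\alpha$ give the required bijection. ∎

## 7 Examples

**The example of Pitts.** Up to inessential changes, the example in [13] has $\sigma=(\alpha\to\mathtt{bool})\to\mathbf 1$. On the left, $\tau$ is empty and $v=\lambda f.\Omega$. On the right, $\tau'=\mathtt{bool}$, and $v'f$ terminates exactly when $f\,\mathtt{true}$ returns $\mathtt{true}$ and $f\,\mathtt{false}$ returns $\mathtt{false}$.

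Deterministic clients can supply only constant callbacks, so they cannot separate the packages. But the only relation between $\tau$ and $\tau'$ is empty, and it admits every pair of callbacks. Theorem 3.2 therefore predicts a separating probabilistic client. Indeed, the callback $\lambda x.\mathtt{true}\oplus\mathtt{false}$ gives termination probabilities $0$ and $1/4$.

The theorem says that this always happens. At a one-way interface, two implementations that no logical relation connects can be separated by a probabilistic client, even if both are deterministic.

**Composing refinements.** Logical relations are not closed under composition at higher types, which is one motivation for [7]. Theorem 3.2 nevertheless gives the following, since contextual equivalence is transitive.

**Corollary 7.1.** *For a one-way interface, being related by some logical relation is an equivalence relation on implementations.*

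**Graphs.** Represent a nonempty finite graph by a type with one value per vertex and three operations. Two of them, of type $\alpha\times\alpha\to\mathtt{bool}$, test equality and adjacency. The third, of type $(\alpha\to\mathbf 1)\to\mathbf 1$, runs its callback on a uniformly chosen vertex.

Two such packages are equivalent if and only if the graphs are isomorphic. An isomorphism gives a logical relation. Conversely, the relation $R$ supplied by Theorem 3.2 preserves equality and adjacency, so it is a partial isomorphism. The left callback that terminates exactly outside the domain of $R$ is related to the right callback $\lambda x.\Omega$. Hence $R$ is total, and by symmetry it is onto. This is a programming counterpart of the theorem that homomorphism counts determine a graph [11].

**The restriction on callbacks is necessary.** Let $\sigma=(\alpha\to\alpha)\to\mathtt{bool}$. For $n=2,3$, let $\tau_n$ be a sum of $n$ copies of $\mathbf 1$. On input $f$, the operation $v_n$ chooses $x\in\tau_n$ uniformly and computes $f\,x$. If the result is $x$, it returns $\mathtt{true}$. Otherwise it returns $\mathtt{true}$ with probability $s_n$ and $\mathtt{false}$ with probability $1-s_n$, where $s_2=0$ and $s_3=1/4$. In both cases
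$$\tfrac1n+\bigl(1-\tfrac1n\bigr)s_n=\tfrac12.\tag{5}$$

**Proposition 7.2.** *We have $\mathtt{pack}\,v_2\cong\mathtt{pack}\,v_3$, but no logical relation relates $v_2$ and $v_3$.*

*Proof.* By Lemmas 2.1 and A.1, it suffices to consider the finite clients of the Appendix. Here they have type $\mathbf 1$ or $\alpha$, and their variables are the operation $y$ and variables of type $\alpha$.

We show by induction that each finite client has a subdistribution on *formal results*, meaning $\langle\rangle$ or variables, whose image is its actual result distribution. This subdistribution depends neither on $n$ nor on the values of the variables.

The only nontrivial case is a call $y\,(\lambda x.d)$. Suppose $d$ formally returns $x$ with probability $a$, and returns an older variable with probability $b$. The value of $x$ is uniform and independent of the older values. By (5), the call returns $\mathtt{true}$ with probability $a+b/2$ and $\mathtt{false}$ with probability $b/2$. This completes the induction and proves equivalence.

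Now suppose a logical relation relates $v_2$ and $v_3$, and view its relation $R$ at $\alpha$ as a bipartite graph. Take a connected component with $i$ left vertices and $j$ right vertices. The callbacks that are the identity on this component and diverge elsewhere are related by (I). Comparing termination probabilities gives $i/2=j/3$, so the component is the whole graph.

Some right vertex $u'$ is therefore related to both left vertices. Then $\lambda x.x$ and $\lambda x.u'$ are related by (I). On these callbacks the two operations return $\mathtt{true}$ with probabilities $1$ and $1/2$, contradicting (E). ∎

The obstruction is that a callback returns only once. The module can compare the returned value with a hidden choice, and the client cannot repeat the comparison with the same choice.

## 8 Conclusion

We have proved that the method of Reynolds is complete for one-way interfaces of any order in a language with probabilistic choice. Probability matters here: the deterministic statement is false. The restriction on callbacks matters too, as Proposition 7.2 shows.

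Our theorem concerns equivalence, and we make no claim about the contextual preorder. Implementations and clients may use impredicative polymorphism freely, but we have not treated quantifiers inside the interface, or references. It also remains to find a complete principle for callbacks that both receive and return abstract values.

## Appendix

### A Finite clients and soundness

A client may use recursion and arbitrary types internally. We remove both by unfolding it symbolically, in the manner of Böhm trees.

Consider a term $\alpha\mid\Gamma\vdash c:C$, where $\Gamma$ assigns module types and the atom types of $C$ are client types. All its variables have type $\alpha$ or a function type. By progress, one of three cases holds:

- $c$ is a value;
- $c$ reduces uniformly to $c_1,\dots,c_m$, where $m=1$ for a deterministic step;
- $c=E[y\,a]$, with $y$ a variable and $a$ a value.

Enumerate the patterns of each type. Write $\mathtt{case}_n$ for matching against the first $n$ patterns $q$, filled with fresh variables. Define the *finite clients* $c^n$ by $c^0=\Omega$ and, in the three cases,
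$$c^{n+1}=c^{[n]},\qquad c^{n+1}=c_1^n\oplus\dots\oplus c_m^n,\qquad c^{n+1}=\mathtt{case}_n\ y\,a^{[n]}\ \mathtt{of}\ \bigl(q\Rightarrow E[q]^n\bigr)_q .$$
Each atom of a value $a$ is a variable or an abstraction. The value $a^{[n]}$ keeps the variable atoms and replaces each abstraction atom $\lambda x.d$ by
$$\lambda x.\,\mathtt{case}_n\ x\ \mathtt{of}\ \bigl(q\Rightarrow d[q/x]^n\bigr)_q .$$

**Lemma A.1.** *For every closed type substituted for $\alpha$ and every well-typed substitution $\gamma$ of closed values for $\Gamma$, we have $\mathsf P(c\gamma)=\lim_n\mathsf P(c^n\gamma)$.*

*Proof.* Extend the language with three forms that remember the text of the client:

- a running client $\{c;\gamma\}$;
- a closure $\{\lambda x.d;\gamma\}$, which is a value;
- a frame $\{E;\gamma\}$, which is an evaluation context.

Environments now contain values of the extended language. Let $a^\gamma$ be $a$ with its variable atoms looked up in $\gamma$ and its abstraction atoms made into closures. Write $q[\vec w]$ for a value with pattern $q$ and atoms $\vec w$. Add the following reductions, each in an arbitrary evaluation context:

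- (a) $\{c;\gamma\}\to\{c_i;\gamma\}$ with probability $1/m$, if $c$ reduces to $c_1,\dots,c_m$;
- (b) $\{\lambda x.d;\gamma\}\ q[\vec w]\to\{d[q/x];\gamma,\vec w\}$;
- (c) $\{E[y\,a];\gamma\}\to\{E;\gamma\}[\gamma(y)\,a^\gamma]$;
- (d) $\{a;\gamma\}\to a^\gamma$, for a value $a$;
- (e) $\{E;\gamma\}[q[\vec w]]\to\{E[q];\gamma,\vec w\}$.

Erase the new forms by carrying out their substitutions. Erasure maps ordinary steps and steps (a) and (b) to single steps of the same weight. It maps (c), (d) and (e) to identities.

There is no infinite sequence of the latter three steps. Step (c) is followed by a β-step or by (b). Step (e) removes a frame. Step (d) removes the only running client, and among these three steps only (e) creates one. So the terminating paths of $\{c;\gamma\}$ and of $c\gamma$ correspond bijectively, with equal weights.

By its definition, $c^n\gamma$ executes the same machine up to deterministic steps, with a counter attached to each of the three forms. It diverges when a counter runs out, or when a pattern lies beyond the current counter. Counters start at $n$, and each machine step lowers the least counter by at most one.

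Thus $\mathsf P(c^n\gamma)$ is the weight of a subset of the terminating paths of the machine. Each such path belongs to this subset for all large $n$, and the claim follows. ∎

*Proof of Theorem 3.2(1).* Let $V$ be a logical relation, and let $\gamma,\gamma'$ be pointwise related by $V$. We show by induction on $n$, for all clients and all such substitutions, that $c^n\gamma$ and $c^n\gamma'$ have a coupling in $V_C$. For $n=0$, take the zero coupling.

Assume the claim for $n$. We first show that $a^{[n]}\gamma$ and $a^{[n]}\gamma'$ are related. Variable atoms are related by assumption. An abstraction atom has a callback type, and related arguments have the same pattern and related atoms. So either both applications diverge, or they enter the same branch and the induction hypothesis couples them. By (I), the two abstractions are related. This settles the case of values.

For a uniform choice, average the couplings of the branches. For a call, (E) gives a coupling of the two results. For each related pair of results, both sides diverge or the induction hypothesis couples the continuations. Summing these couplings with the weights of the first one gives the required coupling.

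Now let $(v,v')\in V_\sigma$ and $\alpha\mid y:\sigma\vdash c:\mathbf 1$. Replace $y$ by the common pattern of $v$ and $v'$, and let $\gamma,\gamma'$ supply their atoms. Coupled terms have the same termination probability, so $\mathsf P(c^n\gamma)=\mathsf P(c^n\gamma')$ for all $n$. Lemmas A.1 and 2.1 give $\mathtt{pack}\,v\cong\mathtt{pack}\,v'$. ∎
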